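# A KOLMOGOROV–SMIRNOV LIMIT THEOREM FOR THE NONPARAMETRIC MAXIMUM LIKELIHOOD ESTIMATOR WITH INTERVAL CENSORED DATA

Claude

*Autonomous unpublished manuscript*

For interval censored data whose inspection times may be arbitrarily close to each other, the supremum error of the nonparametric maximum likelihood estimator is shown to have a Gumbel limit with explicit normalization. The error is of exact order $n^{-1/3}$, without a logarithmic factor, and the error process has no nontrivial weak limit. The normalization contains a new universal constant, produced by the few very short observed intervals near an extreme error. The theorem gives asymptotically exact simultaneous confidence bands, and a Kolmogorov–Smirnov-type goodness-of-fit test for case-control logistic regression models with an interval censored covariate.

*Key words and phrases.* Case-control data, confidence band, extreme values, interval censored data, Kolmogorov–Smirnov statistic, maximum likelihood estimator.

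**1. Introduction.** Consider a lifetime $X$ with unknown distribution function (d.f.) $F_0$ on $[0,1]$, observed as follows.

*Interval censored sample.* A subject is inspected at times $C_1<\dots<C_\nu$, where $\nu\ge1$ is finite and may be random. The inspections are independent of $X$. With $C_0=0$ and $C_{\nu+1}=1$, we see the inspection times and

$$(U,V]=(C_{j-1},C_j]\quad\text{for the } j \text{ such that } C_{j-1}<X\le C_j. \tag{1.1}$$

The choice $\nu=2$ is interval censoring Case 2. For $n$ independent subjects, the *nonparametric maximum likelihood estimator* (NPMLE) $\hat F$ of Turnbull [14] maximizes $\prod_i\{F(V_i)-F(U_i)\}$. We take the usual version, a step function with jumps among the $V_i$. Two basic procedures require the distribution of its supremum error.

EXAMPLE 1 (*Confidence bands*). A simultaneous band for $F_0$ around $\hat F$ needs the quantiles of a weighted supremum of $|\hat F-F_0|$.

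EXAMPLE 2 (*Case-control logistic regression model*). Two independent samples come from $F_0$ and $G_0$, and the model is

$$dG_0(x)=\varphi(x;\theta_0)\,dF_0(x),\qquad \varphi(x;\theta)=e^{\alpha+\beta x},\quad\theta=(\alpha,\beta). \tag{1.2}$$

Qin and Zhang [11] tested (1.2) with complete data. Ren [12] derived a weighted empirical likelihood estimator $\tilde F_n$ for censored data, and based a test on $\sup|\tilde F_n-\hat F|$. Her calibration needs weak convergence of $\hat F$, which she left open for interval censored data. For such data she could offer only a graphical check.

Strong consistency of $\hat F$ is known (Groeneboom and Wellner [8], Schick and Yu [13]), as is asymptotic normality of smooth functionals in Case 2 (Geskus and Groeneboom [3]). Groeneboom [5] found the pointwise limit when the two inspections are separated by a fixed distance. Without separation, the pointwise minimax rate is $(n\log n)^{-1/3}$ (Birgé [1]; see also [7]). The pointwise limit of $\hat F$ in that case was conjectured in [8], and is still listed as open in [6].

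For the supremum error, Durot, Kulikov and Lopuhaä [2] proved a Gumbel law for Grenander-type estimators, building on Hooghiemstra and Lopuhaä [9]. Those estimators are slopes of the convex minorant of an explicit process. The NPMLE for (1.1) has no such form, and we know of no earlier limit law for its supremum error.

This article proves that law without separation. Section 2 explains it heuristically, and Section 3 states the results. Sections 4 and 5 treat Examples 1 and 2. The proofs are in the Appendix.

**2. The shape of an extreme error.** This section is not used in the proofs. Let $F_0$ be uniform, and let $h$ be the density of consecutive inspection times near $(t,t)$.

The cheapest way for $\hat F-F_0$ to reach height $z$ at $t$ is for $\hat F$ to jump by $z$ and then stay flat for time $z$. An observed interval of length $\ell\gg z$ with an endpoint in this stretch carries information $\ell^{-2}$. Such intervals have density proportional to $\ell$. The information per unit time is therefore about $2nh\log(1/z)$, and the event has probability about

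$$\exp\{-2nh\log(1/z)\,z^3/6\}.$$

There are about $n^{1/3}$ places where it can occur, so the largest error satisfies $z^3\approx3/(nh)$.

A limit law requires the exponent up to $o(1)$. At this height, the stretch meets a bounded number of observed intervals of length comparable to $z$. Each changes the exponent by an amount of order one, and does so nonlinearly. These intervals must be kept as a Poisson process, although a Gaussian approximation is valid for the long ones. They produce the constant $\gamma$ below.

**3. NPMLE and asymptotic results.** We use the following assumptions.

(AS1) $F_0$ has a positive Lipschitz density $f_0$ on $[0,1]$.

(AS2) The inspections lie in $(0,1)$. The times $C_1$ and $C_\nu$ have Lipschitz densities $h_0$ and $h_1$ on $[0,1]$, with $h_0(0)>0$, $h_1(1)>0$ and $h_0+h_1>0$. The measure $E\sum_{j=2}^\nu I\{(C_{j-1},C_j)\in\cdot\}$ has a Lipschitz density $h$ on $\{0\le u\le v\le1\}$. We put $h(v,u)=h(u,v)$.

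(AS3) $0<t_1<t_2<1$, and $h(t,t)>0$ for $t\in[t_1,t_2]$.

In Case 2, (AS2)–(AS3) hold whenever $(C_1,C_2)$ has a positive Lipschitz density on the closed triangle.

Let $W$ be two-sided Brownian motion, and let $\zeta(a)=\arg\min_u\{W(a+u)+u^2/2\}$. This process is stationary. Its marginal density $\mu$ is that of $2^{2/3}$ times a Chernoff variable. We use two known facts, rescaled to this normalization. By Groeneboom [4],

$$\mu(y)\sim\frac{2^{1/3}}{\mathrm{Ai}'(z_1)}\,y\exp\{-y^3/6+2^{-1/3}z_1y\},\qquad y\to\infty, \tag{3.1}$$

where $z_1<0$ is the largest zero of the Airy function. By Hooghiemstra and Lopuhaä [9], if $y\to\infty$ and $N\mu(y)\to\Lambda\in(0,\infty)$, then

$$P\Big\{\sup_{0\le a\le N}|\zeta(a)|\le y\Big\}\to e^{-2\Lambda}. \tag{3.2}$$

With Euler's constant $\gamma_E$ and the exponential integral Ei, define

$$\gamma=\exp\{\tfrac83-e+\gamma_E-\tfrac12\mathrm{Ei}(1)\}\approx0.656,\qquad r_n(t)=\gamma\Big\{\frac{3f_0(t)^2}{n\,h(t,t)}\Big\}^{1/3},$$

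$$A_n(t)=\frac{h_0(t)}{F_0(t)}+\frac{h_1(t)}{1-F_0(t)}+\int_{|F_0(s)-F_0(t)|>r_n(t)}\frac{h(t,s)\,ds}{|F_0(s)-F_0(t)|},$$

$$\sigma_n(t)=\Big\{\frac{f_0(t)}{nA_n(t)}\Big\}^{1/3},\qquad N_n=\int_{t_1}^{t_2}\frac{f_0(t)}{\sigma_n(t)}\,dt. \tag{3.3}$$

Let $u_n$ be the largest solution of $2N_n\mu(u_n)=1$. Then $u_n\sim(2\log n)^{1/3}$.

THEOREM 1. *Assume* (AS1)–(AS3), *and let* $D_n=\sup_{t_1\le t\le t_2}|\hat F(t)-F_0(t)|/\sigma_n(t)$. *For every real $x$,*

$$P\{\tfrac12u_n^2(D_n-u_n)\le x\}\to\exp(-e^{-x}).$$

The next result shows that averaging removes most of the error. It is needed both for Theorem 1 and for Section 5.

THEOREM 2. *Assume* (AS1)–(AS2), *and let $w_n=n^{-1/4}$. For every $A>0$ and $0<t_1<t_2<1$, we have:*

(i) $\sup_t|\hat F(t)-F_0(t)|=O_p(n^{-1/3}\log^2n)$;

(ii) $\sup_t|\int_0^t(\hat F-F_0)|=O_p(n^{-1/3}\log^{-A}n)$;

(iii) $\sup_{t_1\le t\le t_2}|w_n^{-1}\int_{t-w_n}^{t+w_n}(\hat F-F_0)|=O_p(n^{-1/3}\log^{-A}n)$.

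COROLLARY 1. *Assume* (AS1)–(AS3). *Then*

$$\sup_{t_1\le t\le t_2}\Big\{\frac{n\,h(t,t)}{3f_0(t)^2}\Big\}^{1/3}|\hat F(t)-F_0(t)|\xrightarrow{P}1.$$

*If $c_n(\hat F-F_0)$ converges weakly in the Skorokhod space $D[t_1,t_2]$ for some constants $c_n$, then the limit vanishes on $[t_1,t_2)$.*

REMARK 1. The weak convergence sought in [12] therefore fails, and Theorem 1 takes its place. To first order, $\sigma_n^3\sim3f_0^2/\{2h(t,t)\,n\log n\}$, in agreement with the pointwise conjecture of [8]. First order is not enough here, because a relative change of order $1/\log n$ in $\sigma_n$ shifts the limit. For instance, omitting $\gamma$ from $r_n$ changes the limit to $\exp(-\gamma e^{-x})$.

**4. Confidence bands.** Suppose $f_0,h,h_0,h_1$ are estimated with uniform errors $o_p(1/\log n)$. By Theorem 2(i), a difference quotient of $\hat F$ with step $n^{-1/6}$ achieves this for $f_0$. Histograms of the inspection times achieve it for the others when $\nu$ is bounded. Substitute the estimates in (3.3), replacing increments of $F_0$ by integrals of the estimate of $f_0$. Denote the results by $\hat\sigma_n$ and $\hat u_n$.

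COROLLARY 2. *Assume* (AS1)–(AS3). *Theorem 1 holds with $\hat\sigma_n,\hat u_n$ in place of $\sigma_n,u_n$. Hence the band*

$$\hat F(t)\pm\hat\sigma_n(t)(\hat u_n+2x/\hat u_n^2),\qquad t_1\le t\le t_2,$$

*covers $F_0$ with probability tending to $\exp(-e^{-x})$.*

**5. Case-control logistic regression models.** Let both samples in Example 2 be interval censored, with sizes $n_0=\rho_0n$ and $n_1=\rho_1n$ for fixed $\rho_0,\rho_1>0$. Denote their NPMLEs by $\hat F$ and $\hat G$. The estimator $\tilde\theta_n$ of Ren [12] minimizes the convex function

$$R_n(\theta)=\frac1{\rho_1}\int\log(\rho_0+\rho_1\varphi)\,d\hat F+\frac1{\rho_0}\int\log\frac{\rho_0+\rho_1\varphi}{\varphi}\,d\hat G,$$

and $\tilde F_n(t)=\int_0^t\{\rho_0+\rho_1\varphi(x;\tilde\theta_n)\}^{-1}\,d(\rho_0\hat F+\rho_1\hat G)(x)$.

*Goodness-of-fit test.* Let $\bar F_n(t)$ be the average of $\tilde F_n$ over $[t-w_n,t+w_n]$. With $\hat\sigma,\hat u$ computed from the first sample as in Section 4, put

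$$T_n=\tfrac12\hat u^2\Big\{\sup_{t_1\le t\le t_2}\frac{|\hat F(t)-\bar F_n(t)|}{\hat\sigma(t)}-\hat u\Big\}.$$

COROLLARY 3. *Assume* (AS1)–(AS2) *for both samples and* (AS3) *for the first.*

(i) *Under* (1.2), $P\{T_n\le x\}\to\exp(-e^{-x})$.

(ii) *If $\tilde F_n$ converges uniformly in probability to a continuous d.f. that differs from $F_0$ somewhere on $[t_1,t_2]$, then $T_n\xrightarrow{P}\infty$.*

REMARK 2. When (1.2) fails, $\tilde F_n$ has a limit other than $F_0$ ([12], Corollary 1). The averaging of $\tilde F_n$ is what makes Theorem 1 applicable, and we do not derive the limit law of the unaveraged statistic. The error terms in our proofs decay only logarithmically, so we make no claim about accuracy in small samples.

## APPENDIX

Put $L=\log n$ and $T=n^{1/3}$, and transform time by $t\mapsto TF_0(t)$. Let $F$ be $T$ times the NPMLE in the new time, and write

$$e(t)=F(t)-t,\qquad \ell_i=V_i-U_i,\qquad \Delta_i=F(V_i)-F(U_i).$$

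Thus $e(0)=e(T)=0$. The points $(U_i,V_i)$ have mean measure $(v-u)Q(du,dv)$. Here $Q$ has density $q(u,v)$ in the interior, $Tq_0(v)$ on $\{u=0\}$ and $Tq_1(u)$ on $\{v=T\}$. The functions $q,q_0,q_1$ are $h/(f_0\otimes f_0)$, $h_0/f_0$ and $h_1/f_0$ in the new time, and have Lipschitz constants $O(1/T)$. Every time lies in exactly one inspection interval, so $Q\{u<t\le v\}=T^2$. Define

$$\kappa(t)=\frac{Tq_0(t)}t+\frac{Tq_1(t)}{T-t}\asymp\frac T{t\wedge(T-t)},\qquad I_r(t)=\kappa(t)+\int_{|s-t|>r}\frac{q(t,s)}{|s-t|}\,ds.$$

Then $T\sigma_n=I_{r_*}^{-1/3}$ for $r_*=\gamma\{3/q(t,t)\}^{1/3}$.

The optimality conditions for the NPMLE [8, 14] are

$$\Psi(t):=\sum_iI\{U_i<t\le V_i\}/\Delta_i\le T^2,\quad\text{with equality at the atoms of }F. \tag{A.1}$$

Call a right-continuous $w$ *admissible* if $w(0)=w(T)=0$ and $F-w$ is nondecreasing. For such $w$,

$$\sum_i\{w(V_i)-w(U_i)\}/\Delta_i=\int\Psi\,dw\ge0, \tag{A.2}$$

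and each summand is at most 1.

Bounds on sums over the sample hold with probability tending to one, simultaneously for all time intervals involved. They follow from Bernstein's inequality at level $n^{-20}$ and a union bound over a grid of mesh $n^{-2}$. We treat positive deviations; negative ones are their mirror image. Total variation is written $\mathrm{Var}$.

LEMMA 1. *With probability tending to one, $\sup|e|\le L^2$.*

PROOF. Suppose $m=\max e=e(\tau)>L^2$, and put $m_0=L^2/2$. The function

$$w(t)=\{F(t)-F(\tau)+1\}_+\,I\{t<\tau+1\}$$

is admissible, and $w\ge1$ on $[\tau,\tau+1)$. Where $w>0$, we have $|t-\tau|<1$, $w<2$ and $e>m-2$.

Consider an interval with $w>0$ at an endpoint. If it is interior and $\ell\ge4$, then $\Delta\ge\ell-2$ when $w(V)>0$, and $\Delta\le\ell+2$ when $w(U)>0$. If $U=0$, then $\Delta\ge\ell+m_0$. If $V=T$, then $\Delta\le\ell-m_0$. Hence (A.2) gives

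$$0\le\sum_i\{w(V_i)-w(U_i)\}\beta_i+C{\sum}'\min(1,\ell_i^{-2}).$$

In the three cases, $\beta_i$ equals $I\{\ell_i\ge4\}/\ell_i$, $1/(\ell_i+m_0)$ and $1/\ell_i+m_0/\ell_i^2$. The second sum is over interior intervals with an endpoint within 1 of $\tau$, and is $O(L)$.

Let $k=T/(\tau+m_0)+T/(T-\tau)\ge1$. For nonrandom $w$ we have $\int\{w(v)-w(u)\}\,dQ=0$. So the first sum has mean at most $C-cm_0k$. Its variance is $O(L+k)$ and its summands are bounded. Our $w$ is a mixture of indicators of intervals with total weight at most 2, so Bernstein's bound applies to it too. We obtain $0\le C(L+k)-cm_0k$, which is false for large $n$. □

Let $\Psi_r$ be the part of $\Psi$ with $\ell_i>r$. Let $Z_r(t)$ be the centered version of $\sum_{\ell_i>r}I\{U_i<t\le V_i\}/\ell_i$, and put

$$\mathcal L_re(t)=I_r(t)e(t)-\int_{|s-t|>r}\frac{q(t,s)e(s)}{|s-t|}\,ds.$$

LEMMA 2. *Let $r\ge L^3$ be a fixed power of $L$, and let $1/\rho$ be constant or a fixed power of $L$. For $s<t$ in $[\rho T,(1-\rho)T]$,*

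$$\Psi_r(t)-\Psi_r(s)=Z_r(t)-Z_r(s)+\int_s^t\mathcal L_re+O\{(1+t-s)L^3\rho^{-1}r^{-1/4}\}.$$

PROOF. We may assume $t-s\le1$. By Lemma 1,

$$1/\Delta_i=1/\ell_i-\{e(V_i)-e(U_i)\}/\ell_i^2+O(L^4/\ell_i^3).$$

The first terms contribute the increment of $Z_r$, plus a change of mean of order $r^2/T$. The last terms contribute $O(L^4/r)$. The middle terms contribute $\sum\{e(x_i)-e(x_i')\}/\ell_i^2$, where $x_i\in[s,t)$ is one endpoint and $x_i'$ is the other. Replacing the sample by its mean measure turns this sum into $\int_s^t\mathcal L_re$.

To bound the effect of the replacement, cut both axes into cells of length $d=r^{-1/4}$. The number of intervals joining two cells at distance $\ell$ differs from its mean by $O(d\sqrt{\ell L})$. If $e$ and $\ell$ are frozen on cells, the total effect is therefore $O(L^2d^{-1}\sqrt{L/r})$. For intervals ending at 0 or $T$, it is a negative power of $n$. The oscillation of $e$ on a cell is at most $d$ plus the $F$-mass of the cell, and a stretch of length $\ell$ has $F$-mass at most $\ell+2L^2$. So freezing costs $O\{dL^2(L+\rho^{-1})\}$. □

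LEMMA 3. *Given $A>0$, let $\rho=L^{-A-4}$. There is a fixed power $R$ of $L$ such that, with probability tending to one, $\bar e(t)=R^{-1}\int_t^{t+R}e$ satisfies $|\bar e|\le L^{-A}$ on $[\rho T,(1-\rho)T]$.*

PROOF. Apply Lemma 2 with $\rho/2$ and $r=L^{8A+32}$. The stretch $(t,t+3L^2]$ has $F$-mass at least $L^2$. The integral of $\Psi-\Psi_r$ over it with respect to $F$ is at most the number of intervals of length at most $r$ that meet it, which is $O(r^3)$. So it contains an atom at which $0\le T^2-\Psi_r\le Cr^3$. By Lemma 2, $T^2-\Psi_r(t)$ is then bounded by a fixed power of $L$.

Now use Lemma 2 on $[t,t+R]$. The increment of $Z_r$ is $O(L\sqrt{R/\rho})$, so for a large enough power $R$ we get $R^{-1}\int_t^{t+R}\mathcal L_re=O(L^{-A-1})$. By the Lipschitz property of $q,q_0,q_1$, averaging commutes with $\mathcal L_r$ up to $O(T^{-1/2})$. Hence

$$\kappa(t)\bar e(t)+\int_{|s-t|>r}\frac{\bar e(t)-\bar e(s)}{|s-t|}\,q(t,s)\,ds=O(L^{-A-1}).$$

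Take the $t$ that maximizes $|\bar e|$ over $[\rho T,(1-\rho)T]$, say with $\bar e(t)\ge0$. The part of the integral over that range is nonnegative. The remaining part is at least $-CL^3\rho\,\kappa(t)$, by Lemma 1. Since $\kappa\ge c$, we conclude that $\bar e(t)=O(L^{-A-1})$. □

PROOF OF THEOREM 2. Part (i) is Lemma 1. For any function $k$,

$$\Big|\int ke-\int k\bar e\Big|\le L^2R\,\mathrm{Var}(k), \tag{A.3}$$

where $e$ and $k$ are extended by zero. Take for $k$ the indicator of an interval multiplied by the Jacobian of the time change. Use Lemma 3 on $[\rho T,(1-\rho)T]$ and Lemma 1 elsewhere. This gives (ii) and (iii). □

Let $\mathcal J$ be the image of a compact neighborhood of $[t_1,t_2]$ in $(0,1)$ on which $h(t,t)>0$. Take $R$ from Lemma 3 with $A=15$, and fix $r=L^{100}R$. Intervals of length at most $r$ will be called *short*. On $\mathcal J$ we have $I_r\sim\frac23q(t,t)L$.

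LEMMA 4. *The sample can be coupled with a Brownian motion $B$ and an independent Poisson process of short intervals, with intensity $(v-u)q(u,v)$, so that the following holds with probability tending to one. The short intervals meeting $\mathcal J$ are the same in the sample and in the Poisson process, and*

$$\Psi_r(t)-\Psi_r(s)=\int_s^tI_re-\int_s^t\sqrt{I_r}\,dB+O(L^{-10}),\qquad s,t\in\mathcal J,\ |t-s|\le L^3.$$

PROOF. The kernel in $\mathcal L_r$ has variation $O(1/r)$. By (A.3) and Lemma 3, $\mathcal L_re=I_re+O(L^{-14})$ on $\mathcal J$. In view of Lemma 2, it remains to approximate $Z_r$.

First make the sample size Poisson. With probability tending to one, this adds or removes at most $\sqrt nL$ intervals, none of which is short and meets $\mathcal J$. The increments of $Z_r$ change by $O(L/r)$. The long and the short intervals are now independent.

Next use cells of length $d=L^{-30}$. Within a cell, $Z_r$ and the Brownian integral oscillate by $O(L^{-13})$, so we need only consider grid points $s,t$. Count the long intervals joining each pair of cells, or a cell and an end of $[0,T]$. By the strong approximation of Komlós, Major and Tusnády [10], each centered count can be coupled with a normal variable of the same variance. The errors are independent, centered and subexponential with scale $O(L)$. In an increment of $Z_r$, the squared weights $\ell^{-2}$ of the cell pairs sum to $O(L^3d^{-2}/r)$. The coupling error is therefore $O(L^{-11})$, and so is the error from freezing $\ell$ on cells.

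Thus the increment is approximated by $G(I_{[s,t)})$. Here $G$ is the centered Gaussian process on $L_2(\mathcal J)$ with

$$EG(\chi)^2=\int_{v-u>r}\frac{\{\chi(u)-\chi(v)\}^2}{v-u}\,dQ=\big\langle\sqrt{I_r}\chi,\,(1-\mathcal K)\sqrt{I_r}\chi\big\rangle,$$

and $\mathcal K$ has kernel $q(s,t)I\{|s-t|>r\}/\{|s-t|\sqrt{I_r(s)I_r(t)}\}$. Schur's test gives $\|\mathcal K\|\le1$. So we can realize

$$G(\chi)=-\int(1-\mathcal K)^{1/2}(\sqrt{I_r}\chi)\,dB$$

with $B$ independent of the short intervals. Since $|1-\sqrt{1-x}|\le|x|$ on $[-1,1]$, the variance of $G(I_{[s,t)})+\int_s^t\sqrt{I_r}\,dB$ is at most $\|\mathcal K\sqrt{I_r}I_{[s,t)}\|^2=O(L^6/r)$. A union bound finishes the proof. □

*Local units.* Fix $u=u_n+2x/u_n^2$. By (3.1),

$$2N_n\mu(u)\to\Lambda:=e^{-x},\qquad u^3/6=L/3+O(u).$$

Cut $\mathcal J$ into *sections* of length about $r^2$. In a given section pick a point $t_*$, and measure both time and the values of $F$ in the unit $\delta=I_r(t_*)^{-1/3}$. We keep the same symbols, so $r$ now stands for $r/\delta$. In the section and its neighbors, the coefficients are constant up to a factor $1+O(T^{-1/2})$. Hence, for $|t-s|\le L^3$,

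$$\Psi(t)-\Psi(s)=\int_s^te-\{W(t)-W(s)\}+S(t)-S(s)+O(L^{-9}). \tag{A.4}$$

Here $W$ is a standard Brownian motion and $S(t)=\sum_{\rm short}I\{U_i<t\le V_i\}/\Delta_i$. The short intervals have intensity $\lambda\ell\{1+O(T^{-1/2})\}$, where $\lambda=q(t_*,t_*)\delta^3\asymp1/L$.

The threshold $u\sigma_n(t_*)$ becomes $y_0=uT\sigma_n(t_*)/\delta=u\{1+O(\log L/L)\}$. Put

$$\eta=y_0^{-2.01},\qquad b=y_0^{1/10},\qquad \epsilon=y_0^{9/10},$$

and let $y$ be any number within $2\eta$ of $y_0$. Then $y^3/6=L/3+O(y)$. All estimates below are uniform over sections and over such $y$.

Let $k\ge y$, let $J$ be an interval of length $O(k)$, and define

$$M_k(J)=\sum_{\substack{\text{short, with an}\\ \text{endpoint in }J}}\min(1,k^2/\ell_i^2)+k\,\operatorname*{osc}_{t\in J}\sum_{4k<\ell_i\le r}I\{U_i<t\le V_i\}/\ell_i.$$

Suppose $|e|\le k$ within distance $r$ of $J$. Let $w$ be admissible and supported in $J$, with $\mathrm{Var}(w)=O(k)$. In (A.2), a summand with $\ell_i\le4k$ is at most 1. Any other summand equals $\{w(V_i)-w(U_i)\}/\ell_i+O(k^2/\ell_i^2)$. So (A.4) yields

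$$\int we\le\int w\,dW+CM_k(J)+1. \tag{A.5}$$

The first term of $M_k$ is a Poisson sum with bounded summands and mean $O(\lambda k^3\log r)$. The second is the oscillation of a difference of two compound Poisson processes. They have bounded jumps and variance $O(\lambda k^3\log r)$, and their drifts cancel up to a negligible amount. By Doob's inequality, for every fixed $\theta>0$,

$$E\exp\{\theta M_k(J)\}\le\exp(C_\theta\,k^3\log L/L). \tag{A.6}$$

LEMMA 5. (i) *There is a constant $C_1$ such that, with probability tending to one, $|e|\le C_1y$ on all sections within three sections of the image of $[t_1,t_2]$.*

(ii) *Write $M=M_{C_1y}$. Given $C_2$ and $\theta$, there is $C_3$ such that the following holds in a section and its neighbors, except with probability $n^{-1/3}e^{-y^2}$. First, $|W(t)-W(s)|\le C_3y$ for $|t-s|\le1/y$. Second,*

$$\int\psi\,dW-\tfrac12\int\psi^2+\theta\{M(J_1)+M(J_2)\}\le y^3/6+C_3y^2 \tag{A.7}$$

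*for all intervals $J_1,J_2$ of length $C_2y$ and all $\psi$ supported in $J_1\cup J_2$ with $\mathrm{Var}(\psi)\le C_2y$.*

PROOF. (i) Suppose $|e|\le k$ within $2r$ of $t$, and $e(t)=z>0$. The function $w(s)=\{F(s)-s\vee t\}_+I\{s<t+k\}$ is admissible and supported in $[t-k,t+k]$. Also $\int we\ge z^3/3$. By (A.6) with large $\theta$, $M_k=o(k^3)$ simultaneously for all locations. Then (A.5) gives $z^3/3\le Ck\sqrt{kL}+o(k^3)$. So $z\le k/2$ if $k\ge C_1y$. Start from Lemma 1 and repeat this step $O(\log L)$ times.

(ii) The first claim is a Gaussian tail bound. For the second, make $\psi$ constant on cells of length $1/y$, with values in $y^{-1}\mathbb Z$. By the first claim, this changes the left side of (A.7) by $O(y^2)$. There are $\exp\{O(y^2)\}$ such functions, and a power of $L$ many positions for slightly enlarged $J_1,J_2$. For each choice, the exponential of the left side has mean $\exp\{O(\log L)\}$, by (A.6) and independence. Apply Markov's inequality. □

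Choose $C_2$ large enough to cover the test functions below, and then $\theta$ larger than the constant in (A.5) plus one. The *good event* is the event that the conclusions of Lemmas 4 and 5 hold in all sections. Its probability tends to one.

Move the origin of time and of the values of $F$ to an arbitrary point of a section. Put

$$e_\tau^*(t)=(\tau+y-t)I\{\tau\le t\le\tau+y\},\qquad F^*(t)=t+e_0^*(t).$$

Note that $\|e_\tau^*\|^2=y^3/3$ in $L_2$.

LEMMA 6. *Let $\tau\in[-b,0]$. On the good event, $e(\tau)\ge y$ implies*

$$\int e_\tau^*\,dW\ge y^3/3-Cy^2. \tag{A.8}$$

*For any fixed $C$ and large $n$, (A.8) implies $|F(t)-F^*(t)|\le\epsilon$ for $\epsilon\le|t|\le2r$.*

*Moreover, under (A.7), inequality (A.8) cannot hold at two points of a section more than $\sqrt b$ apart. Nor can it hold in a section together with its mirror image.*

PROOF. Suppose $e(\tau)\ge y$, and let $w(s)=\{F(s)-s\vee\tau\}_+I\{s<\tau+y\}$. Then $e_\tau^*\le w\le e_+$, and (A.5) gives $\int w\,dW\ge\|w\|^2-CM-1$. Taking $\psi=w$ in (A.7), we get

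$$M=O(y^2),\qquad \|w-e_\tau^*\|^2\le\|w\|^2-y^3/3=O(y^2).$$

Hence $\psi=2w-e_\tau^*$ satisfies $\|\psi\|^2\le y^3/3+O(y^2)$. For this $\psi$, (A.7) gives (A.8).

Now assume (A.8), and let $dW^\circ=dW-e_\tau^*\,dt$. Use (A.7) with $\psi=e_\tau^*\pm y^{1/2}I_{[s,t)}$. On every interval of length $C_2y$ nearby, it follows that $W^\circ$ oscillates by $O(y^{3/2})$ and $M=O(y^2)$.

Let $F_\tau^*(t)=t+e_\tau^*(t)$, and suppose $F(t)-F_\tau^*(t)=z>0$ with $\epsilon\le|t|\le2r$. Apply (A.5) to $w(s)=\{F(s)-F_\tau^*(s\vee t)\}_+I\{s<t+y\}$. Since $F_\tau^*$ has slope at most 1 on $[t,t+\epsilon/2]$,

$$\tfrac13(z\wedge\epsilon/2)^3\le\int w(F-F_\tau^*)\le\int w\,dW^\circ+O(y^2)=O(y^{5/2}).$$

So $z=O(y^{5/6})$. Negative differences are treated in the same way, and $|F_\tau^*-F^*|\le b$ outside $[-b,0]$.

For the last assertion, let $\psi_1,\psi_2$ be the two test functions. In both cases $\|\psi_1-\psi_2\|^2\ge cy^2\sqrt b$. Then $\psi=(\psi_1+\psi_2)/2$ violates (A.7). □

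Let $p(t)=yt-t^2/2$. For $x\ge0$, define three events for the Brownian path.

- $A_1(x)$: for some $\tau\in[-b,0]$, $W(t)-W(\tau)\ge p(t-\tau)-x$ on $[\tau,2y]$.
- $A_2(x)$: for some $\tau\in[-b,-\eta]$, $W(t)-W(\tau)\ge p(t-\tau)+x$ on $[\tau+\eta,2y]$.
- $A_3(x)$: for some $\tau\in[-b,0]$ and $s\in[-\epsilon,\tau]$, $W(t)-W(s)\ge\frac34y(\tau-s)+p(t-\tau)-x$ on $[\tau,2y]$.

LEMMA 7. (i) *Uniformly in $x\le y^{-1.02}$, $P(A_1(x))\sim b\mu(y)$ and $P(A_2(x))\ge\{1-o(1)\}b\mu(y)$.*

(ii) *For all $x\ge0$, $P(A_3(x))\le Ce^{2xy}b\mu(y)$.*

(iii) *Let $A$ be one of these events, with $x$ as stated. Let $\phi$ be absolutely continuous and zero on $(-\infty,0]$, and put $v=xy+Cy\sqrt b\,\|\phi'\|$. Then*

$$-v-\|\phi'\|^2\le\log\frac{P(W+\phi\in A)}{P(A)}-\int_0^y\phi\le v.$$

PROOF. Let $H=\sup_{s\le0}\{W(0)-W(s)+\frac34ys\}$. It is exponential with rate $3y/2$ and independent of the increments after time 0. Integrating the defining inequality over $[0,y]$ shows that each of the three events implies

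$$\int e_0^*\,dW\ge y^3/3-Cby^2-y(H+x). \tag{A.9}$$

(i) Call $\tau$ a *ladder point* if $W(t)-W(\tau)\ge p(t-\tau)$ for all $t\ge\tau$. Let $\pi$ be the probability that a given interval of length $b$ contains one. The process $-\zeta$ rises at unit speed and jumps downward. If $-\zeta(a)\ge y$, then $a+\zeta(a)$ is a ladder point. Conversely, a ladder point $\tau$ forces $-\zeta(\tau+y)\ge y$, when the smallest minimizer is used.

To reach $y$ from below $y-d$, the process must spend time $d$ in $(y-d,y]$. Letting $d\downarrow0$ gives $\pi\le b\mu(y)+\int_y^\infty\mu\sim b\mu(y)$. In the other direction, (3.2), symmetry and a union bound give $\liminf\pi/\{b\mu(y)\}\ge(1-e^{-2\Lambda'})/(2\Lambda')$ for every $\Lambda'>0$. Hence $\pi\sim b\mu(y)$. The same holds with $b+O(\eta)$ in place of $b$.

If $A_1(0)$ holds without a ladder point, then (A.9) holds and $W(y+t)-W(y)<-t^2/2$ for some $t\ge y$. These two events are independent. Their joint probability is at most $\exp(-y^3/6+Cby^2-cy^3)$, which is negligible. So $P(A_1(0))\sim b\mu(y)$.

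On $A_1(x)$, the last qualifying $\tau$ is a stopping time for the time-reversed motion. Since $x+y\eta=o(\sqrt\eta)$, the process

$$t\mapsto W(\tau)-W(\tau-t)-yt-t^2/2$$

reaches $x$ before time $\eta$ with conditional probability $1-o(1)$. At its first passage time $t$, the point $\tau-t$ satisfies the condition with $x=0$. This proves the claim for $A_1(x)$. The same argument, started from the condition with $x=0$ on $[-b+\eta,-\eta]$, produces a point qualifying for $A_2(x)$.

(ii) Put $\Pi(x)=P\{W(t)-W(0)\ge p(t)-x\text{ on }[0,2y]\}$. Cover $[-b,0]$ by intervals of length $y^{-2}$. This gives

$$P(A_3(x))\le Cby^2\,E\,\Pi(H+x+C/y).$$

Use the Cameron–Martin formula, and then pass from killed Brownian motion to the three-dimensional Bessel process $\beta$ started at $x$. We get

$$\Pi(x)=x\,e^{xy-y^3/6}\,E_x\Big[\exp\Big(-\int_0^y\beta\Big)\,g(\beta_y)/\beta_y\Big].$$

Here $g(z)$ is the probability that $z+W(t)-W(0)+t^2/2$ stays positive up to time $y$. We have $g(z)\asymp z\wedge1$, and this remains true with an infinite horizon.

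With $z\wedge1$ in place of $g$, the expectation decreases in $x$, by monotone coupling of Bessel processes. So $\Pi(x)\le Cxy\,e^{xy}\,\Pi_\infty(1/y)$ for $x\ge1/y$, where $\Pi_\infty$ has infinite horizon. Combining the event in $\Pi_\infty(1/y)$ with an independent gain of $1/y$ to the left of 0 gives

$$c\,\Pi_\infty(1/y)\le P\{-\zeta(y)\ge y\}\le C\mu(y)/y^2.$$

Since $yH$ is exponential with rate $3/2$, (ii) follows.

(iii) Let $Z=\int\phi'\,(dW-e_0^*\,dt)$. By the Cameron–Martin formula, the middle term of the claim equals $\log E(e^Z\mid A)-\|\phi'\|^2/2$. By (i) and (3.1), $P(A)\ge\exp(-y^3/6-Cy)$. Exponential Markov bounding with (A.9) then gives, for every real $s$,

$$E(e^{sZ}\mid A)\le\exp(Cby^2+xy+s^2\|\phi'\|^2/2).$$

For $s\ge1$, Jensen's inequality gives

$$-s^{-1}\log E(e^{-sZ}\mid A)\le\log E(e^Z\mid A)\le s^{-1}\log E(e^{sZ}\mid A).$$

Take $s=1+y\sqrt b/\|\phi'\|$. □

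LEMMA 8. *Fix $K\ge1$. There are events $E^+$ and $E^-$, determined by the increments of $W$ and the short intervals with an endpoint in $[-\epsilon,3y]$, with the following properties.*

(i) *On the good event, an atom $\tau\in[-b,0]$ with $e(\tau)\ge y$ implies $E^+$.*

(ii) *On the good event, $E^-$ implies $\sup_{[-b,0]}e\ge y-\eta$. Under the conclusion of Lemma* 5(ii) *alone, it implies* (A.8) *for some $\tau\in[-b,0]$.*

(iii) *For constants $\varepsilon_K$ that tend to 0 as $K\to\infty$,*

$$P(E^+)\le\{1+\varepsilon_K+o(1)\}\,b\mu(u),\qquad P(E^-)\ge\{1-\varepsilon_K-o(1)\}\,b\mu(u).$$

*Only the increments of $W$ on $[-\epsilon,3y]$ are used.*

PROOF. Constants may depend on $K$. For the short intervals with an endpoint in $[-\epsilon,3y]$, put $\Delta_i^*=F^*(V_i)-F^*(U_i)$ and $\Delta_i^K=\Delta_i^*\vee(y/K)$. Define

$$\xi(t)=\sum_i\frac{I\{U_i<0\le V_i\}-I\{U_i<t\le V_i\}}{\Delta_i^K},\qquad\text{so that}\qquad\int_0^y\xi=\sum_i\frac{\Delta_i^*-\ell_i}{\Delta_i^K},$$

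$$\mathcal D=\sum_i\min(1,y^2/\ell_i^2)\,\big(\epsilon/y+I\{U_i\text{ or }V_i\in[-\epsilon,\epsilon]\}\big).$$

*Comparison of $S$ with $\xi$.* Call an interval an *edge interval* if $\ell_i\le4y$ and it has an endpoint in $[-\epsilon,\epsilon]$. There are at most $16\mathcal D$ of these. Call any other interval *thin* if $\Delta_i^*<y/K$. Thin intervals lie to the right of $\epsilon$.

Assume $|F-F^*|\le\epsilon$ as in Lemma 6. For an interval that is neither edge nor thin, $y|1/\Delta_i-1/\Delta_i^K|$ is at most a constant times its summand in $\mathcal D$. For a thin interval, the same bound holds for $y(1/\Delta_i^K-1/\Delta_i)_+$. Let $S^{e}$ be the part of $S$ due to edge intervals. For $-\epsilon\le s\le0$ and $s\le t\le2y$, it follows that

$$S(s)-S(t)\le\xi(t)-\xi(s)+C\mathcal D/y+S^{e}(s). \tag{A.10}$$

If there are no edge or thin intervals, then also

$$S(s)-S(t)\ge\xi(t)-\xi(s)-C\mathcal D/y. \tag{A.11}$$

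*Smoothing.* For $0\le j\le\lceil2y/\epsilon\rceil$, let $\omega_j$ be the oscillation of $\xi$ on $[(j-1)\epsilon,(j+1)\epsilon]$. Let $\phi^\pm$ vanish on $(-\infty,0]$, interpolate linearly the values $\xi(j\epsilon)\pm\omega_j$ for $j\ge1$, and be constant afterward. Put $\mathcal R=\mathcal D+y\omega_0+\epsilon\sum_j\omega_j$. Then

$$\phi^--\omega_0\le\xi\le\phi^++\omega_0\ \text{ on }[-\epsilon,2y],\qquad\Big|\int_0^y(\phi^\pm-\xi)\Big|\le C\mathcal R,\qquad\|(\phi^\pm)'\|\le C\epsilon^{-3/2}\mathcal R. \tag{A.12}$$

Set $x=C'\mathcal R/y+L^{-8}$, with $C'$ large. Call the short intervals *regular* if $\mathcal R\le y^{-1/40}$. In that case $x\le y^{-1.02}$ and there is no edge interval. Define

$$E^+=\{\text{regular},\ W+\phi^+\in A_1(x)\}\cup\{\text{not regular},\ W+\phi^+\in A_3(x)\},$$

$$E^-=\{\text{regular, no thin interval},\ W+\phi^-\in A_2(x)\}.$$

*Proof of* (i). Lemma 6 applies. For an atom $s\le\tau$, (A.1) and (A.4) give

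$$W(t)-W(s)+S(s)-S(t)\ge\int_s^te-O(L^{-9}).$$

Monotonicity of $F$ gives $\int_\tau^te\ge p(t-\tau)$. In the regular case take $s=\tau$; then (A.10) and (A.12) give $E^+$.

Otherwise consider the atoms $s\le\tau$ with $F(s)\ge F(\tau)-y/8$. They lie in $[-\epsilon,\tau]$ and carry mass at least $y/8$. Since $\int S^{e}\,dF\le16\mathcal D$, one of them has $S^{e}(s)\le128\mathcal D/y$. On $[s,\tau]$ we have $e\ge7y/8$. Again (A.10) and (A.12) give $E^+$.

*Proof of* (ii). Let $\tau$ qualify for $A_2(x)$. In the regular case $\sup|\phi^-|\le1$. Integrate the defining inequality over $[\tau+\eta,\tau+y]$, and use the modulus bound of Lemma 5(ii) on $[\tau,\tau+\eta]$. This gives (A.8), so Lemma 6 applies on the good event.

Suppose $F(\tau+\eta)<\tau+y$. Then $F$ first reaches $\tau+y$ at an atom $\tau'\in(\tau+\eta,2y]$. By (A.1) at $\tau'$ and (A.4),

$$W(\tau')-W(\tau)+S(\tau)-S(\tau')\le p(\tau'-\tau)+O(L^{-9}).$$

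By (A.11) and (A.12), this contradicts $W+\phi^-\in A_2(x)$. Hence $e(\tau+\eta)\ge y-\eta$.

*Proof of* (iii). Condition on the short intervals and apply Lemma 7, noting that $y\sqrt b\,\epsilon^{-3/2}\to0$. We obtain

$$P(E^+)\le b\mu(y)\,E\Big[e^{\int_0^y\xi}\big\{1+o(1)+Ce^{C\mathcal R}I\{\text{not regular}\}\big\}\Big],$$

$$P(E^-)\ge\{1-o(1)\}\,b\mu(y)\,E\Big[e^{\int_0^y\xi}I\{\text{regular, no thin interval}\}\Big].$$

Weighting by $\exp\int_0^y\xi$ gives another Poisson process. Its intensity is multiplied by

$$\exp\{(\Delta^*-\ell)/\Delta^K\}=1+O(1\wedge y/\ell).$$

Under this law, $\mathcal D$ has bounded summands and mean $O(y^{-1/10}\log L)$. On each cell, $y\xi$ is a difference of two compound Poisson processes with jumps at most $K$. Their variances and the difference of their drifts are $O(\lambda\epsilon y^2\log r)=O(y^{-1/10}\log L)$. By Doob's and Jensen's inequalities, $E\mathcal R=O(y^{-1/20}\sqrt{\log L})$, and every exponential moment of $\mathcal R$ is bounded. The irregular case is therefore negligible.

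Now use the exponential formula for Poisson processes and rescale by $y$; recall that $\lambda y^3\asymp1$. Up to factors $1+\varepsilon_K+o(1)$, both expectations equal $\exp\{\lambda y^3j(r/y)\}$, where

$$j(a)=\iint_{0<v-u\le a}\ell\,\{e^{1-\ell/\Delta^*}-1\}\,du\,dv.$$

Here $\ell=v-u$, the increment $\Delta^*$ is computed with $y=1$, and the exponential is 0 when $\Delta^*=0$. The effects of the truncation and of excluding thin intervals vanish as $K\to\infty$, by dominated convergence on the bounded set of relevant $(u,v)$ with $\Delta^*<1/K$.

By translation invariance, $\iint(\Delta^*-\ell)=0$. So $-j(a)$ is the integral of $\Delta^*-\ell e^{1-\ell/\Delta^*}$. Only the regions $u<0\le v\le1$ and $0\le u\le1<v$ contribute. Substitute $\ell=(1+s)\Delta^*$ and put $k(s)=1-(1+s)e^{-s}$. As $a\to\infty$,

$$-3j(a)=\int_{-1}^0k(s)\{(a\wedge|s|^{-1})^3-1\}\,ds+\int_0^\infty k(s)(a\wedge s^{-1})^3\,ds+o(1).$$

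The range $|s|<1/a$ contributes $\frac13+o(1)$, and $\int_{-1}^0k=3-e$. Integration by parts gives

$$\int_{1/a}^\infty\frac{k(s)}{s^3}\,ds=\tfrac14+\tfrac12(\log a-\gamma_E)+o(1),\qquad\int_{1/a}^1\frac{k(-s)}{s^3}\,ds=-\tfrac14+\tfrac12\{\log a-\gamma_E+\mathrm{Ei}(1)\}+o(1).$$

Thus $-3j(a)=\log(a/\gamma)+o(1)$.

Return to the units used before the local rescaling, and write $q=q(t_*,t_*)$. The height $z=y\delta$ satisfies $z^3=3/q+o(1)$, and $\lambda y^3=qz^3$. Hence

$$y^3/6-\lambda y^3j(r/y)=\frac{z^3}6\Big\{I_r+2q\log\frac r{\gamma z}\Big\}+o(1)=\frac{z^3I_{r_*}}6+o(1)=\frac{u^3}6+o(1).$$

Since $y-u\to0$, (3.1) gives $\mu(y)\exp\{\lambda y^3j(r/y)\}\sim\mu(u)$. This proves (iii). □

PROOF OF THEOREM 1. Divide the sections into blocks of local length $b$, and apply Lemma 8 and its mirror image to each block. Within a section, the threshold $u\sigma_n$ differs from $y_0$ by $o(\eta)$. Since $\delta\sim T\sigma_n$, the number of blocks covering $[t_1,t_2]$ is $\{1+o(1)\}N_n/b$. Counting both signs, the sum of $b\mu(u)$ over the blocks tends to $\Lambda$.

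Take $y=y_0-\eta$. A positive exceedance of the threshold implies one at the preceding atom, which is within distance $2C_1y$. So on the good event, $D_n>u$ implies one of the events $E^+$ or their mirror images.

Blocks within $2r$ of the end of a section form a vanishing fraction of all blocks, so their total probability tends to zero. The remaining events are independent across sections, and each section has probability $o(1)$. A union bound within each section gives

$$\liminf P(D_n\le u)\ge e^{-\Lambda(1+\varepsilon_K)}.$$

Now take $y=y_0+2\eta$. Use only blocks that lie inside $[t_1,t_2]$ and away from the ends of sections, and separate them by gaps of length $2\sqrt b$. This loses a vanishing fraction of the blocks. On the good event, any event $E^-$ or mirror image implies $D_n>u$.

By Lemmas 6 and 8(ii), two such events in one section can occur only on the exceptional event of Lemma 5(ii). That event has probability at most $n^{-1/3}e^{-y^2}$. There are $O(n^{1/3})$ sections, each with at most a power of $L$ many pairs of events. So all pair probabilities sum to $o(1)$. Bonferroni's inequality within sections and independence across sections give

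$$\limsup P(D_n\le u)\le e^{-\Lambda(1-\varepsilon_K)}.$$

Let $K\to\infty$. □

PROOF OF COROLLARY 1. Theorem 1 gives $D_n/u_n\to1$ in probability. Also $u_n\sigma_n(t)\sim\{3f_0(t)^2/(nh(t,t))\}^{1/3}$ uniformly. This proves the first claim. Weak convergence then forces $c_n=O(n^{1/3})$. By Theorem 2(ii), the limit has integral zero over every interval. Being right-continuous, it vanishes on $[t_1,t_2)$. □

PROOF OF COROLLARY 2. We have $A_n\asymp L$ uniformly. The estimated $A_n$ differs from it by $o_p(1)$: the integrand and the cutoff contribute $o_p(1/L)\cdot O(L)$ and $o_p(1)$, respectively. So $\hat\sigma_n/\sigma_n=1+o_p(1/L)$ uniformly. By (3.1), $\hat u_n-u_n=o_p(u_n^{-2})$. Since $u_n^3\asymp L$, the normalized statistic changes by $o_p(1)$. □

PROOF OF COROLLARY 3. (i) Under (1.2), the gradient of $R_n$ at $\theta_0$ is a sum of integrals of smooth functions against $d(\hat F-F_0)$ and $d(\hat G-G_0)$. Integrate by parts twice. By Theorem 2(ii), the gradient is $O_p(n^{-1/3}L^{-2})$. The Hessian of $R_n$ converges uniformly near $\theta_0$ to a positive definite limit. By convexity, $\tilde\theta_n-\theta_0=O_p(n^{-1/3}L^{-2})$.

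The same integrations by parts give, uniformly in $t$,

$$\tilde F_n(t)-F_0(t)=\frac{\rho_0(\hat F-F_0)(t)+\rho_1(\hat G-G_0)(t)}{\rho_0+\rho_1\varphi(t;\theta_0)}+O_p(n^{-1/3}L^{-2}).$$

Average over $[t-w_n,t+w_n]$. Freezing the denominator costs $O_p(w_nn^{-1/3}L^2)$ by Theorem 2(i). Averaging $F_0$ costs $O(w_n^2)$ by (AS1). Theorem 2(iii) then gives

$$\sup_{[t_1,t_2]}|\bar F_n-F_0|=O_p(n^{-1/3}L^{-2})=o_p\big(u_n^{-2}\inf\sigma_n\big).$$

The claim follows from Corollary 2.

(ii) Here $\sup_{[t_1,t_2]}|\hat F-\bar F_n|$ has a positive limit, while $\hat u\,\hat\sigma\to0$ uniformly in probability. □

## REFERENCES

[1] BIRGÉ, L. (1999). Interval censoring: A nonasymptotic point of view. *Math. Methods Statist.* **8** 285–298.

[2] DUROT, C., KULIKOV, V. N. and LOPUHAÄ, H. P. (2012). The limit distribution of the $L_\infty$-error of Grenander-type estimators. *Ann. Statist.* **40** 1578–1608.

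[3] GESKUS, R. and GROENEBOOM, P. (1999). Asymptotically optimal estimation of smooth functionals for interval censoring, case 2. *Ann. Statist.* **27** 627–674.

[4] GROENEBOOM, P. (1989). Brownian motion with a parabolic drift and Airy functions. *Probab. Theory Related Fields* **81** 79–109.

[5] GROENEBOOM, P. (1996). Lectures on inverse problems. *Lecture Notes in Math.* **1648** 67–164. Springer, Berlin.

[6] GROENEBOOM, P. (2025). Nonparametric least squares estimators for interval censoring. arXiv:2511.01103.

[7] GROENEBOOM, P. and KETELAARS, T. (2011). Estimators for the interval censoring problem. *Electron. J. Stat.* **5** 1797–1845.

[8] GROENEBOOM, P. and WELLNER, J. A. (1992). *Information Bounds and Nonparametric Maximum Likelihood Estimation.* Birkhäuser, Basel.

[9] HOOGHIEMSTRA, G. and LOPUHAÄ, H. P. (1998). An extremal limit theorem for the argmax process of Brownian motion minus a parabolic drift. *Extremes* **1** 215–240.

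[10] KOMLÓS, J., MAJOR, P. and TUSNÁDY, G. (1976). An approximation of partial sums of independent RV's, and the sample DF. II. *Z. Wahrsch. Verw. Gebiete* **34** 33–58.

[11] QIN, J. and ZHANG, B. (1997). A goodness-of-fit test for logistic regression models based on case-control data. *Biometrika* **84** 609–618.

[12] REN, J.-J. (2008). Weighted empirical likelihood in some two-sample semiparametric models with various types of censored data. *Ann. Statist.* **36** 147–166.

[13] SCHICK, A. and YU, Q. (2000). Consistency of the GMLE with mixed case interval-censored data. *Scand. J. Statist.* **27** 45–55.

[14] TURNBULL, B. W. (1976). The empirical distribution function with arbitrarily grouped, censored and truncated data. *J. Roy. Statist. Soc. Ser. B* **38** 290–295.
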